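# A short proof that sliding squares can be reconfigured in place with O(Pn) moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akitaya et al. proved that any two connected configurations of n sliding squares can be transformed into each other in place with O(P̄n) moves, where P̄ is the larger perimeter of their bounding boxes. We give a short, self-contained proof. An induction brings one square to the outside in O(n) moves. Repeating it fills the boundary of the bounding box. This boundary is a cycle, so its top side can then be lowered through the whole configuration at two moves per cell.

## 1. Introduction

### Model and theorem

Cells are the points of ℤ², drawn as unit squares. Two cells are *adjacent*, or *neighbors*, if they share an edge, and connectivity always refers to this adjacency. A *configuration* is a finite connected set of cells, called its *squares*. We write D−z and D+z for removing and adding one square. A square z of D is *free* if D−z is connected, and is a *cut square* otherwise.

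A *move* is given by a free square z, a neighboring square p (the *pivot*), and a unit vector t perpendicular to p−z such that the cell z+t is empty.

- If p+t is occupied, z *slides* to z+t.
- If p+t is empty, z makes a *convex transition* through z+t to p+t.

These are the usual two moves of the model. They are reversible.

A sequence of moves is *confined to* a set A if, during each move, all stationary squares lie in A. Then at most one square is outside A at any time, and it stays in the layer of cells surrounding A. This is the in-place condition of [1].

**Theorem.** *Let C and C′ be configurations of n squares. Let their bounding boxes B and B′ have perimeters P and P′ and, as in [1], a common lower left corner. Put P̄ = max(P, P′). Then C can be transformed into C′ by at most 144 P̄n moves. The sequence has three parts, confined to B, to B ∪ B′ and to B′ respectively.*

### Previous work

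Dumitrescu and Pach [2] proved that O(n²) moves suffice, and Moreno and Sacristán [3] made their algorithm in-place.

The theorem above, without an explicit constant, is the main result of Akitaya et al. [1]. They also show that the bound is optimal in terms of n and P̄. Their proof decomposes the configuration into a tree of chunks and links and gathers squares into heavy leaf chunks. It then applies three kinds of compaction moves and classifies the chunks in which none is available.

Kostitsyna et al. [4] obtained a finer bound for compaction, linear in the sum of the coordinates, which also holds in higher dimensions. They use nine types of operations, including multi-step "pillar shoves", together with a weighted potential and a decomposition into low and high components.

Abel et al. [5] showed how to free a cube on the outer boundary in O(n) moves in dimension at least three. Akitaya, Korman and Stock [6] use that result to obtain six helper cubes, and prove the sum-of-coordinates bound in three dimensions under a relaxed in-place condition. A parallel algorithm based on a scaffold and meta-modules is given in [7].

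### What is new

The contribution is the proof, which rests on two ideas.

1. **Recurse at an extreme corner** (Lemma 3). A square fetched from behind such a corner either closes a cycle, which frees the corner, or comes around the corner itself. So one recursive call suffices, and the cost is linear.
2. **Use the boundary of the box as a single cycle** (Lemmas 4 and 5). It has at most P cells, so we can afford O(n) moves for each. Once it is full, compaction is a plain double loop, whatever lies inside.

The proof needs no component tree, no team of helper squares and no classification of stuck configurations. It uses no result about reconfiguration.

Several ingredients are borrowed. Moving squares behind a cut square until they touch the rest is an idea of [5], and related ideas appear in [1, 2]. Building a scaffold and then sweeping is also the plan of [7]. The pair of slides in Lemma 5 is the corner move of [1], and the last step of Section 5 essentially follows [1].

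We do not address the finer bounds of [4, 6] or the separate NP-hardness result of [1].

## 2. Walking and replaying

We use two standard consequences of the Jordan curve theorem. The first is the duality between minimal cuts and cycles in plane graphs; see [8, Chapter 4].

- **(J1)** If a finite nonempty set of cells and its complement are both connected, then the unit edges between them form a simple closed polygon.
- **(J2)** If four points lie in cyclic order on a simple closed polygon, then every curve inside the polygon from the first to the third meets every such curve from the second to the fourth.

The *exterior* of a finite set of cells is the infinite component of its complement. The *perimeter* of a set E is the number of unit edges between E and its complement. It is at most 4|E|.

**Lemma 1 (walking).** *Let S be a configuration, and let E ⊆ S be connected, with S∖E connected or empty. An additional square can travel between any two cells of the exterior of S that are adjacent to E, while S stays fixed. The number of moves is at most the perimeter of E.*

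*Proof.* Every finite component of the complement of S is adjacent to S. So the exterior and its complement are both connected, and by (J1) they are separated by a simple closed polygon Γ. Each edge of Γ lies between an exterior cell and a square of S.

At a vertex of Γ, one, two or three of the four surrounding cells are exterior. Accordingly, the exterior cells of the two edges meeting there are equal, one slide apart, or one convex transition apart. Hence the additional square can follow Γ with at most one move per edge.

The edges of Γ that belong to squares of E form a single arc. Otherwise four edges in cyclic order would belong to E, S∖E, E, S∖E. A path in E and a path in S∖E, drawn through cell centers, would then contradict (J2). The square follows this arc. ∎

When we use Lemma 1 without naming E, we take E = S.

Now let v be a cut square of a configuration D. Let E be a component of D−v, and put J = D∖E. Then J is connected and has at least two squares, and v is its only square adjacent to E.

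Take a sequence of moves of J alone that does not move v. To *replay* it in D, perform the same triples (z, p, t), stopping at the latest when a moved square first lands adjacent to E.

**Lemma 2 (replaying).** *All replayed moves are legal in D. Each has the same result as in J, except that the last may be a convex transition with pivot v that is **cut short** to a slide. In that case the square lands diagonal to v and adjacent to E.*

*Proof.* Before each replayed move, v is the only square of the current J that is adjacent to E. Since z ≠ v, the cell z+t is not in E, so it is empty. The square z is free in D, because J−z is connected and E is attached to v.

The result differs only if p+t ∈ E. Then p is adjacent to E, so p = v. The square lands in z+t, which is diagonal to v and adjacent to p+t. ∎

## 3. Fetching a square

**Lemma 3.** *Let D be a configuration with at least two squares, and let r ∈ D. Let X be an infinite connected set of empty cells that contains a neighbor e of r. Then some square can be brought into X by at most 8|D| moves that do not move r and are confined to the bounding box of D.*

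*Proof.* We use induction on |D|. We stop as soon as any square lands in X. Until then X is empty, so e lies in the exterior.

The leftmost square of the top row differs from the rightmost square of the bottom row. After a half turn of the plane if necessary, the former is a square v ≠ r. Let a be the cell above v and b the cell to its left. Both are empty. The cell a lies outside the bounding box, and so does the cell above b. Hence each of a, b, v is in the exterior of any subset of the box that does not contain it.

If v is free, it walks to e by Lemma 1 in at most 4|D| moves.

Otherwise v has exactly two neighbors in D, and they lie in different components of D−v. Let E be the component containing r, and put J = D∖E. Then v has exactly one neighbor s in J. We first move squares of J−v until one of them lands in a, in b, or adjacent to E.

- If |J| = 2, then v is the only neighbor of s in D. So s can make a convex transition around v into a or b.
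- If |J| ≥ 3, apply the induction hypothesis to J, with v in place of r and the vertical ray starting at a in place of X. The resulting sequence has at most 8|J| moves. It is confined to the box of J, so it enters the ray at a. Replay it until a square first lands in a, in b, or adjacent to E. Up to that moment s is the only neighbor of v in J, so s is a cut square and does not move. Thus no move has pivot v, and none is cut short.

Let z be the square that moved last, and let J′ be the current state of J. All squares other than z lie in the box of D.

*Case 1: z is in a or b.* The set J′−z is connected, and v has at most one neighbor in it. So the squares other than z split into the connected set E+v and the set J′−z−v, which is connected or empty. By Lemma 1, z walks along E+v to e.

*Case 2: z is adjacent to E, and is in neither a nor b.* Now v has only one neighbor in J′, so J′−v is connected. It is joined to E through z, so v has become free. The square z has two neighbors in the box, one in E and one in J′. A cell outside a box has at most one neighbor in it, so z lies in the box too. By Lemma 1, applied to S = E ∪ (J′−v), the square v walks along E to e.

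In both cases r ∈ E stays fixed, and the moves are confined to the box. Their number is at most

8|J| + 4(|E|+1) ≤ 8|J| + 8|E| = 8|D|. ∎

## 4. Building the frame and lowering it

Let C have n ≥ 2 squares and bounding box B = {0,…,w} × {0,…,h}. Then P = 2(w+h+2), and h < n because C is connected. From now on B is fixed, and C denotes the current configuration.

The *frame* consists of the first and last rows and columns of B. List its cells in the following order, omitting repetitions:

1. column 0, starting at an occupied cell and growing outward;
2. row 0, from left to right;
3. row h, from left to right;
4. column w, from bottom to top.

Every initial segment R of this list is connected.

If R is not the whole frame, then every cell not in R is joined to the outside of B by a path of cells avoiding R. This is clear for frame cells. From an interior cell, go through the interior of B to (w, h−1), which is the last cell of the list.

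**Lemma 4.** *Let R be a nonempty initial segment with R ⊊ C ⊆ B, and suppose that the next cell e of the list is empty. Then e can be filled by at most 68n moves that are confined to B and move no square of R.*

*Proof.* Let X be the exterior of C at the start. It contains e and all cells outside B. Take a path avoiding R from a square of C∖R to the outside of B, and let v be the last square of C on it. Then v ∉ R, and v is adjacent to X.

Keep v and X fixed. While v is a cut square and X contains no square, repeat the following pass.

> Let E be the component of C−v containing R, and put J = C∖E. Apply Lemma 3 to J, v and X. Replay the sequence until a square first lands in X or adjacent to E.

A pass takes at most 8n moves and is confined to B. Unless a square lands in X, all squares are still in B afterwards.

Suppose a pass ends with a square landing adjacent to E. We claim that the component of C−v containing R has gained one of the eight cells around v. If the last move was cut short, the moved square occupies such a cell. Otherwise the new J is connected, so the moved square is joined within J−v to a neighbor of v, and that neighbor is gained.

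This component starts with at least one of the eight cells and never loses a square. So there are at most eight passes.

Let z be the square that landed in X if there is one, and let z = v otherwise. Then z is free, z ∉ R, and C−z ⊆ B. The set X is disjoint from C−z, and z is in X or adjacent to it. So both z and e lie in the exterior of C−z. Since e is adjacent to R, Lemma 1 takes z to e in at most 4n moves. The total is at most 8·8n + 4n. ∎

Call a row *left-justified* if its squares are (0,y), (1,y), …, (k,y) for some k ≥ 0. A *comb* is a subset of B in which all of the rows 0,…,h are left-justified. A comb is connected through column 0.

**Lemma 5.** *C can be transformed into a comb by at most 70Pn moves confined to B.*

*Proof.* Go through the list, filling its empty cells by Lemma 4, until the frame is full or C equals an initial segment. This takes at most 68Pn moves.

Suppose first that the squares run out. Column 0 is full, since n > h. The only rows that may fail to be left-justified consist of the two squares (0,y) and (w,y). Take these rows from top to bottom. Each time, (w,y) is free, and once it is removed the whole row to the right of (0,y) is exterior. So it walks to (1,y) by Lemma 1. This takes at most 4nh ≤ 2Pn moves in all.

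Now suppose that the frame is full. We perform one round for each y = h, h−1, …, 2. At the start of round y the following hold:

- row y is full, and the rows of B above it are left-justified;
- the connected set U, formed by column 0, row 0 and the cells (w,j) with 0 ≤ j < y, is occupied.

The round has two steps, and neither moves a square of U.

**Step 1.** For x = w−1, w−2, …, 1, do the following if (x, y−1) is empty. Slide (x,y) down, and then slide (x+1,y) left.

```
row y      # # # 1 2         # # # . 2         # # # 2 .
row y-1    # ? ? . #   -->   # ? ? 1 #   -->   # ? ? 1 #
```

When x is reached, row y is full from column 0 to column x+1, and row y−1 is full from column x+1 to column w. This provides the supporting squares for both slides, and the same statement then holds for x−1. At the end, row y−1 is full.

**Step 2.** Slide the squares remaining in row y to the left, along row y−1, until row y is left-justified.

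To see that each moving square is free, we check that all its neighbors are joined to U without it.

- An upper neighbor is joined to column 0 along its own row.
- A left neighbor occurs only in a downward slide. It is joined to column 0 along row y.
- A lower or right neighbor lies in, or directly above, the full part of row y−1. That part contains (w, y−1) ∈ U.

So the round is legal, and it establishes the conditions for y−1. After all rounds we have a comb.

Step 1 takes at most 2wh moves over all rounds. Each square takes part in Step 2 in at most one round, with at most w moves. The total is at most 2wh + wn ≤ 3wn ≤ 2Pn. ∎

## 5. Proof of the theorem

The case n = 1 is trivial, so let n ≥ 2. A *staircase* is a finite set of cells with nonnegative coordinates that, with each (x,y), contains all (x′,y′) with 0 ≤ x′ ≤ x and 0 ≤ y′ ≤ y.

**From C to a staircase.** Transform C into a comb by Lemma 5. Suppose some row y ≥ 1 is longer than row y−1. Its last square is free, since removing it leaves a comb. Move this square downward, with its left neighbor as pivot. Then slide it left under row y until it reaches the end of row y−1. The result is again a comb.

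Each of these moves decreases the sum of all coordinates, which is at most Pn. So we reach a staircase Y ⊆ B after at most 71Pn moves in all, confined to B. In the same way, C′ is transformed into a staircase Y′ ⊆ B′ by at most 71P′n moves confined to B′.

**From Y to Y′.** While Y ≠ Y′, choose z ∈ Y∖Y′ with the largest coordinate sum and e ∈ Y′∖Y with the smallest.

The upper and right neighbors of z are not in Y′, so by the choice of z they are not in Y. The lower and left neighbors of e, where their coordinates are nonnegative, are in Y′, so by the choice of e they are in Y−z. Hence Y−z and Y−z+e are staircases, and both lie in B ∪ B′.

The exterior of a staircase is its whole complement, and its perimeter equals that of its bounding box. By Lemma 1, z walks to e in at most P + P′ ≤ 2P̄ moves. Replace Y by Y−z+e. After at most n such steps, Y = Y′.

**From Y′ to C′.** Reverse the sequence that leads from C′ to Y′.

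The three parts are confined to B, to B ∪ B′ and to B′ respectively. Together they use at most (71 + 2 + 71) P̄n = 144 P̄n moves. ∎

The proof is constructive and yields the sequence in polynomial time. We have not tried to optimize the constant.
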